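\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{The Approximation Thresholds of\\ Vector Scheduling and Vector Bin Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector Scheduling and Vector Bin Covering ask for a partition of $d$-dimensional
vectors into parts that are small, respectively large, in every coordinate. We
determine the best polynomial time approximation ratio of both problems, including
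the leading constant, when $d$ is part of the input. The only assumption is
$\mathsf{P}\neq\mathsf{NP}$.
\begin{enumerate}
\item The threshold of Vector Scheduling is $(1\pm o(1))\frac{\ln d}{\ln\ln d}$. The
best known NP-hardness factor was $(\log\log d)^{\omega(1)}$. Even under the assumption
that NP has no randomized quasi-polynomial time algorithms, the best factor was
$(\log d)^{1-\epsilon}$ (Sandeep, FOCS 2021).
\item The threshold of Vector Bin Covering is $(1\pm o(1))\log_2 d$. We prove that it
is NP-hard to $2$-color a hypergraph with $m$ edges that has a rainbow coloring with
$(1-\epsilon)\log_2 m$ colors. With $\log_2 m+2$ colors, a random $2$-coloring works.
This answers a question of Sandeep.
\end{enumerate}
The first result comes from a constant-query PCP in which the view of the verifier is
uniformly distributed. The second comes from a Long Code test that uses only
$1+\epsilon$ random bits per color.
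\end{abstract}

\section{Introduction}

Multiprocessor Scheduling and Bin Covering are two basic ways of dividing jobs among
identical bins: in the first no bin should be too full, and in the second no bin should
be too empty. When a job is a single number, both have approximation schemes
(asymptotic ones for Bin Covering). When a job uses several resources it is a vector in
$[0,1]^d$, and the question is how fast the approximation ratio must grow with $d$.
Throughout this paper, $d$ is part of the input.

In Vector Scheduling, we distribute the vectors over $m$ identical machines and pay the
largest load of any machine in any coordinate. Chekuri and Khanna~\cite{CK04} gave an
$O(\log^2 d)$-approximation and ruled out constant factors. The ratio was lowered to
$O(\log d)$~\cite{MRT13} and then to $O(\log d/\log\log d)$~\cite{HS19,IKKP19}, which
is the order of the maximum load when $d$ balls are thrown into $d$ bins.
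Sandeep~\cite{San21} proved hardness within $(\log d)^{1-\epsilon}$ assuming
$\mathsf{NP}\not\subseteq\mathsf{ZPTIME}(n^{(\log n)^{O(1)}})$, and within every fixed
power of $\log\log d$ assuming $\mathsf{P}\neq\mathsf{NP}$. Under the standard
assumption, the upper and lower bounds were thus about exponentially far apart.

In Vector Bin Covering, we form as many disjoint groups of vectors as possible, each
summing to at least $1$ in all coordinates. Alon et al.~\cite{AAC98} gave an
$O(\log d)$-approximation, and Sandeep~\cite{San21} proved NP-hardness within
$\Omega(\log d/\log\log d)$. The domatic number of a graph is a special case, so the
work of Feige, Halld\'orsson, Kortsarz, and Srinivasan~\cite{FHKS02} gives hardness
within $(1-\epsilon)\ln d$ assuming
$\mathsf{NP}\not\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$.

\subsection{Our Results}

For both problems, the known guarantees are essentially those of a random partition
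analyzed by a union bound over the coordinates. We show that improving on this analysis
by any constant factor is NP-hard. All our reductions are deterministic.

\subsubsection{Vector Scheduling}

\begin{theorem}\label{thm:vs}
For every constant $\epsilon>0$, given a Vector Scheduling instance with jobs in
$\{0,1\}^d$, it is NP-hard to decide whether the optimal makespan is $1$ or at least
$(1-\epsilon)\frac{\ln d}{\ln\ln d}$.
\end{theorem}

The ratio $(1+o(1))\frac{\ln d}{\ln\ln d}$ is achievable (Appendix~\ref{app}), so the
constant is optimal.

The reductions in~\cite{CK04,San21} go through the Monochromatic Clique problem: decide
whether a graph is $m$-colorable, or every assignment of $m$ colors has a monochromatic
clique of size $B$. Vertices become jobs and cliques become coordinates. Sandeep proved
that this problem is hard on $N$-vertex graphs for $B=(\log N)^{C}$, under the
quasi-polynomial assumption, and raised the question of how large $B$ can be. Along the
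way we improve both the bound and the assumption.

\begin{theorem}\label{thm:mc}
For every constant $\epsilon>0$, Monochromatic Clique on $N$-vertex graphs is NP-hard
with $B=2^{(\log N)^{1-\epsilon}}$.
\end{theorem}

Our graph is the conflict graph~\cite{FGL96} of a low-error PCP. A satisfying assignment
gives one independent set in this graph, whereas a coloring has to cover all the
vertices. Following Feige and Kilian~\cite{FK98}, we obtain the coloring from a
zero-knowledge property. We show how to add this property to the PCP of Dinur et
al.~\cite{DFK11} while keeping polynomial size, a constant number of queries, and very
small error.

Theorem~\ref{thm:mc} does not by itself imply Theorem~\ref{thm:vs}, because a coordinate
for every clique of size $B$ makes $d$ as large as $N^B$. The second step is to list
only $B^B2^{O(B)}\,\mathrm{poly}(N)$ large cliques such that, in the NO case, every
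coloring puts $B$ vertices of one color in one of them. For
$B=\Theta(\log N/\log\log N)$ the list has polynomial size, and the factor $B^B$ gives
the leading constant.

\subsubsection{Vector Bin Covering}

\begin{theorem}\label{thm:vbc}
For every constant $\epsilon>0$, it is NP-hard to approximate Vector Bin Covering within
$(1-\epsilon)\log_2 d$, even for vectors in $\{0,1\}^d$.
\end{theorem}

Again Appendix~\ref{app} gives a matching algorithm. The base of the logarithm needs a
comment, since the algorithm of~\cite{FHKS02} is usually quoted with ratio $\ln d$. If
every coordinate has total at least $L$, a random partition yields about $L/\ln d$
covered bins, but this number has to be rounded down. The rounding matters when
$L=O(\log d)$: the hypergraphs of Erd\H{o}s~\cite{Erd64} give instances with
$L=(1-o(1))\log_2 d$ in which only one bin can be covered. Theorem~\ref{thm:vbc} concerns
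the worst-case ratio over all instances, and its hard instances lie in this range.

A hypergraph is \emph{$k$-rainbow colorable} if its vertices can be given $k$ colors so
that every edge sees all of them. If it has $m$ edges and $k\ge\log_2 m+2$, then a
random $2$-coloring leaves no edge monochromatic with probability at least $1/2$.
Sandeep~\cite{San21} proved that finding a $2$-coloring is NP-hard for some
$k=\Omega(\log m/\log\log m)$, and asked which of the two bounds is the truth. We locate
the threshold up to a factor $1+o(1)$.

\begin{theorem}\label{thm:rainbow}
For every constant $\epsilon>0$, given a hypergraph $H$ with $m$ edges and an integer
$k\ge(1-\epsilon)\log_2 m$, it is NP-hard to decide whether $H$ is $k$-rainbow colorable
or $H$ is not $2$-colorable.
\end{theorem}

We reduce from Label Cover with a constant number $n$ of labels, using the Long Code
$[k]^n$. An edge is a set of points that shows every color in every coordinate. There
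are $k^{\Theta(k)}$ such sets of size $O(k)$, which is the source of the $\log\log m$
loss in~\cite{San21}. We can keep only $2^{(1+\epsilon)k}$ of them, barely enough to
defeat a random $2$-coloring. Two lemmas make this possible. The first shows that after
we overwrite each coordinate with a suitable value with probability $\epsilon$, any
$2$-coloring of $[k]^n$ becomes nearly unbiased in all but a constant number of
coordinates. The second shows that a random greedy process, which does not look at the
$2$-coloring, then produces a monochromatic covering set with probability
$2^{-(1+O(\epsilon))k}$.

Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}\toprule
Problem & Earlier NP-hardness & Earlier quasi-NP-hardness & NP-hardness here\\\midrule
VS & $(\log\log d)^{\omega(1)}$ \cite{San21} & $(\log d)^{1-\epsilon}$ \cite{San21}
   & $(1-\epsilon)\frac{\ln d}{\ln\ln d}$\\[3pt]
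VBC & $\Omega\big(\frac{\log d}{\log\log d}\big)$ \cite{San21}
   & $(1-\epsilon)\ln d$ \cite{FHKS02} & $(1-\epsilon)\log_2 d$\\[3pt]
MC & any constant \cite{CK04} & $(\log N)^{C}$ \cite{San21}
   & $2^{(\log N)^{1-\epsilon}}$\\\bottomrule
\end{tabular}
\caption{Hardness of Vector Scheduling (VS), Vector Bin Covering (VBC), and
Monochromatic Clique (MC). The new bounds for VS and VBC are tight up to a factor
$1+o(1)$.}
\label{tab}
\end{table}

\subsection{Related Work}

\noindent\textbf{Zero knowledge and hardness.} Zero-knowledge proof systems with short
answers go back to Dwork et al.~\cite{DFK92}. They were used for the hardness of the
chromatic number in~\cite{FK98} and of the domatic number in~\cite{FHKS02}. Our PCP
combines two classical devices: hiding a point on a random line~\cite{BFKR97}, and
extracting a secret from the answers to two challenges~\cite{Sch91}. Our cliques are in
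the spirit of Feige's partition systems~\cite{Fei98}. Chuzhoy et al.~\cite{CGKT07}
proved a hardness factor of order $\log n/\log\log n$ for directed congestion
minimization, under a superpolynomial assumption. There each demand has its own set of
options, whereas our machines are interchangeable.

\smallskip\noindent\textbf{Rainbow coloring.} For a constant number of colors,
see~\cite{GL18,ABP20}. Bhattiprolu, Guruswami, and Lee~\cite{BGL15} study when a random
$2$-coloring can be beaten in terms of the fraction of monochromatic edges. Our
decoding of Label Cover from pairwise disjoint lists is standard and is used
in~\cite{San21}. The process that we analyze is a version of the random greedy matching
process~\cite{Rod85,Spe95}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the two hardness results that we
start from. Section~\ref{sec:vs} proves Theorems~\ref{thm:vs} and~\ref{thm:mc}.
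Section~\ref{sec:vbc}, which can be read independently, proves Theorems~\ref{thm:vbc}
and~\ref{thm:rainbow}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.} We write $[n]=\{1,\dots,n\}$, and $\mathbf 1[\cdot]$ for
the indicator of an event. The relative entropy $\mathrm{KL}(\cdot\|\cdot)$ uses natural
logarithms.

\smallskip\noindent\textbf{Problem Statements.} In both problems the input contains
rational vectors $v_1,\dots,v_n\in[0,1]^d$, and the \emph{load} of a set
$S\subseteq[n]$ is the vector $\sum_{j\in S}v_j$.

\begin{definition}[Vector Scheduling]
Given also an integer $m$, partition $[n]$ into $m$ sets so as to minimize the
\emph{makespan}, the largest coordinate of any of their loads.
\end{definition}

\begin{definition}[Vector Bin Covering]
Find as many disjoint subsets of $[n]$ as possible, each with load at least $1$ in every
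coordinate.
\end{definition}

\noindent\textbf{Quadratic Equations.} We use the main theorem of Dinur, Fischer,
Kindler, Raz, and Safra.

\begin{theorem}[\cite{DFK11}]\label{thm:qs}
For every constant $0<\beta<1$ there is a constant $D$ for which the following is
NP-hard. Given $n$ quadratic equations, each in at most $D$ variables, over a field $\F$
of size $q=2^{\Theta((\log n)^\beta)}$, decide whether they have a common solution or
every assignment satisfies at most a $2/q$ fraction of them.
\end{theorem}

\noindent\textbf{Label Cover.} An instance is a bipartite graph $(L\cup R,E)$ with a map
$\pi_e:\Sigma_L\to\Sigma_R$ on every edge. A labeling $\sigma$ satisfies the edge
$e=(v,u)\in L\times R$ if $\pi_e(\sigma(v))=\sigma(u)$.

\begin{theorem}[\cite{ALM98,Raz98}]\label{thm:lc}
For every constant $\eta>0$ there are finite alphabets $\Sigma_L,\Sigma_R$ for which it
is NP-hard to decide whether some labeling satisfies all edges or every labeling
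satisfies at most an $\eta$ fraction of them.
\end{theorem}

\section{Vector Scheduling}\label{sec:vs}

We first construct a constraint satisfaction problem (CSP) with a zero-knowledge
property. We then study the colorings and the cliques of its conflict graph.

\subsection{Uniformly Satisfiable CSPs}

\begin{definition}
A \emph{CSP of arity $c$ with $Q$ views} has a set $U$ of variables over an alphabet
$\Sigma$ and a set $E$ of constraints. Each constraint reads $c$ distinct variables and
accepts exactly $Q$ assignments to them, called its \emph{views}. The \emph{value} of
the CSP is the largest fraction of constraints satisfied by one assignment. The CSP is
\emph{uniformly satisfiable} if there is a distribution over assignments $U\to\Sigma$
whose restriction to each constraint is uniform over the views of that constraint.
\end{definition}

\begin{lemma}\label{lem:zk}
A system as in Theorem~\ref{thm:qs} can be transformed in polynomial time into a CSP of
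arity $c=2D+2$ with $Q=q^{3D+2}$ views, $|\Sigma|=q^2$ and $|E|=nq(q-1)$, such that:
\begin{enumerate}
\item (Completeness.) If the system has a solution, the CSP is uniformly satisfiable.
\item (Soundness.) If no assignment satisfies more than a $2/q$ fraction of the
equations, the CSP has value at most $3/\sqrt q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding dummy variables, assume that each equation $P=0$ has exactly $D$ variables. An
\emph{index} $\omega$ is either a variable $i$ or an equation $P$ of the system. For each
index $\omega$, the CSP has
\begin{itemize}
\item a variable $S_{\omega,t}$ for each $t\in\F\setminus\{0\}$, whose value is a pair
in $\F^2$;
\item a variable $R_{\omega,\lambda}$ for each $\lambda\in\F$, whose value is a
polynomial in $\F[Y]$ of degree at most $1$.
\end{itemize}
There is a constraint for each triple $(P,t,\lambda)$. Let $i_1,\dots,i_D$ be the
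variables of $P$. For each $\omega\in\{i_1,\dots,i_D,P\}$, the constraint reads
$S_{\omega,t}=(s_\omega,\mu_\omega)$ and $R_{\omega,\lambda}=f_\omega$. It accepts if
\begin{equation}\label{eq:test}
P(s_{i_1},\dots,s_{i_D})=t\,s_P
\qquad\text{and}\qquad
f_\omega(t)=\lambda s_\omega+\mu_\omega\ \text{ for all these }\omega .
\end{equation}
The $D$ elements $s_{i_j}$ and the $D+1$ polynomials $f_\omega$ can be chosen freely, and
they determine the rest of a view. So there are $q^{3D+2}$ views.

\smallskip\noindent\textbf{Completeness.} Let $x$ be a solution. Set
$z_i(Y)=x_i+r_iY$ with independent uniform $r_i\in\F$. The polynomial
$P(z_{i_1}(Y),\dots,z_{i_D}(Y))$ has degree at most $2$ and vanishes at $0$, so it equals
$Yz_P(Y)$ for some $z_P$ of degree at most $1$. For every index $\omega$, choose an
independent uniform polynomial $m_\omega$ of degree at most $1$, and set
\[
S_{\omega,t}=(z_\omega(t),m_\omega(t)),\qquad R_{\omega,\lambda}=\lambda z_\omega+m_\omega .
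\]
Then \eqref{eq:test} always holds. In a fixed constraint, the values
$s_{i_j}=x_{i_j}+r_{i_j}t$ are independent and uniform because $t\ne0$. Conditioned on
all the $r_i$, the polynomials $f_\omega$ are independent and uniform. Hence the view is
uniform.

\smallskip\noindent\textbf{Soundness.} Fix an assignment that satisfies a $\delta$
fraction of the constraints. For uniform $P,t,\lambda,\lambda'$, both $(P,t,\lambda)$ and
$(P,t,\lambda')$ accept with probability at least $\delta^2$, by Cauchy--Schwarz. So we
can fix $\lambda\ne\lambda'$ such that both accept for at least a $\delta^2-1/q$ fraction
of the pairs $(P,t)$. For every index define
$z_\omega=(R_{\omega,\lambda}-R_{\omega,\lambda'})/(\lambda-\lambda')$. When both
constraints accept, $s_\omega=z_\omega(t)$ for their $D+1$ indices, so $t$ is a root of
\[
P(z_{i_1}(Y),\dots,z_{i_D}(Y))-Yz_P(Y).
\]
If the assignment $x_i=z_i(0)$ violates $P$, this polynomial has a nonzero constant term
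and hence at most two roots. Thus $\delta^2-\frac1q\le\frac2q+\frac2{q-1}$, which gives
$\delta\le3/\sqrt q$.
\end{proof}

\subsection{The Conflict Graph}

Fix a CSP of constant arity $c$ with $Q$ views, and discard the variables that no
constraint reads. For a view $a$, let $a_u$ be the value that it gives to the variable
$u$. Set
\[
K=\lceil4\ln(2|E|Q)\rceil,\qquad m=2KQ .
\]
The \emph{conflict graph} $G$ has a vertex $(e,a,\kappa)$ for each constraint $e$, each
view $a$ of $e$, and each $\kappa\in[K]$. Two distinct vertices are adjacent if they
belong to the same constraint or if their views disagree on a common variable.

\begin{lemma}\label{lem:color}
If the CSP is uniformly satisfiable, then $G$ is $m$-colorable.
\end{lemma}

\begin{proof}
Draw assignments $\sigma_1,\dots,\sigma_m$ independently from the distribution. A view
$a$ of a constraint $e$ agrees with $2K$ of them in expectation. By the Chernoff bound, it
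agrees with fewer than $K$ of them with probability at most $\exp(-K/4)\le1/(2|E|Q)$. Fix
an outcome in which every view agrees with at least $K$ assignments. Give the $K$ vertices
$(e,a,\cdot)$ distinct colors $i$ such that $\sigma_i$ agrees with $a$. Two vertices of
color $i$ both agree with $\sigma_i$, so their views do not disagree. If they belonged to
the same constraint, they would be copies of one view and would have distinct colors.
\end{proof}

\subsection{A Short List of Cliques}

\begin{lemma}\label{lem:cliques}
Let $B\ge2$ be an integer and $M=128cB$. There is a list of at most
$B^B2^{O(B)}(|E||\Sigma|)^{O(1)}$ cliques of $G$, computable in time polynomial in this
bound and in the size of $G$, with the following property. If the value of the CSP is
\[
\delta\le\frac{1}{4B\,(8M^2B^2)^{c}},
\]
then for every assignment of $m$ colors to the vertices of $G$, some listed clique
contains $B$ vertices of the same color.
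\end{lemma}

\begin{proof}
\textbf{The list.} First, for each constraint, list the set of all its vertices.

Next, let $p$ be a prime between $\max(|E|,|\Sigma|,M)$ and twice that number. For a
variable $u$, let $E_u$ be the set of constraints that read $u$. Fix a map
$\phi_u:\F_p\to E_u$ whose fibers differ in size by at most one. A \emph{sample} for $u$
is a sequence $e_j=\phi_u(\alpha+j\alpha')$, $j\in[M]$, with $\alpha,\alpha'\in\F_p$. In a
random sample the $e_j$ are pairwise independent, and each takes every value in $E_u$ with
probability between $1/(2|E_u|)$ and $2/|E_u|$. Let $\mathcal H$ be a family of at most
$p^2$ functions $h:\Sigma\to[M]$ with $\Pr_h[h(b)=h(b')]\le1/M$ for all
$b\ne b'$~\cite{CW79}.

For every variable $u$, sample $e_1,\dots,e_M$ for $u$, function $h\in\mathcal H$, set
$Z\subseteq[M]$ of size $B$, and map $g:Z\to[M]$, list the set
\begin{equation}\label{eq:clique}
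\bigcup_{\ell\in Z}\ \{(e,a,\kappa)\ :\ e=e_{g(\ell)},\ h(a_u)=\ell\}.
\end{equation}
This is a clique: two of its vertices with the same $\ell$ share a constraint, and two
with different $\ell$ disagree on $u$. The list has at most
$|E|+|U|p^4\binom MB M^B$ members. Since $|U|\le c|E|$, $\binom MB\le 2^{O(B)}$ and
$M^B=B^B2^{O(B)}$, this is within the stated bound.

\smallskip\noindent\textbf{Step 1. A variable with many rare values.} The graph has
$|E|QK$ vertices, so some color class $I$ has at least $|E|/2$ vertices. If $B$ of them
belong to one constraint we are done, so assume otherwise. Define
\[
w_u(b)=\frac{|\{(e,a,\kappa)\in I: e\in E_u,\ a_u=b\}|}{|E_u|},
\]
so that $\sum_b w_u(b)\le B$. Let $\theta=1/(8M^2B)$. Call $b$ \emph{heavy} for $u$ if
$w_u(b)\ge\theta$, and \emph{light} otherwise. A variable has at most $B/\theta=8M^2B^2$
heavy values.

Give each variable an independent uniform heavy value, or any value if it has none. A
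constraint with a view made only of heavy values is satisfied with probability at least
$(\theta/B)^c$. So there are at most $\delta(B/\theta)^c|E|\le|E|/(4B)$ such constraints,
and they contain at most $|E|/4$ vertices of $I$. Each of the other vertices of $I$, of
which there are at least $|E|/4$, gives a light value to some variable. Since
$\sum_u|E_u|=c|E|$, there is a variable $u$ with
\[
\sum_{b\text{ light for }u}w_u(b)\ge\frac1{4c}.
\]
Fix this $u$. Call a vertex \emph{light} if it lies in $I$ and gives $u$ a light value.

\smallskip\noindent\textbf{Step 2. Choosing the sample.} Take a random sample for $u$.
Let $X_j\le B$ be the number of light vertices of $e_j$, and let $X=\sum_jX_j$. Then
$\E X\ge M/(8c)=16B$, and pairwise independence gives $\mathrm{Var}\,X\le B\E X$. By
Chebyshev's inequality, $X\ge8B$ with probability at least $3/4$.

The constraint $e_j$ has a vertex of $I$ with $a_u=b$ with probability at most $2w_u(b)$.
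So the probability that some light value occurs in this way at two positions $j\ne j'$ is
at most
\[
\binom M2\sum_{b\text{ light}}4w_u(b)^2\le2M^2\theta B=\frac14 .
\]
Fix a sample in which $X\ge 8B$ and every light value occurs at no more than one position.
The light vertices counted by $X$ are then distinct. Keep $2B$ of them.

\smallskip\noindent\textbf{Step 3. Choosing $h$ and $g$.} Call a kept vertex
\emph{isolated} if its value $a_u$ does not collide under $h$ with a different value of
another kept vertex. For random $h$, each kept vertex is isolated with probability at
least $1-2B/M\ge1/2$. So we can fix $h$ and $B$ isolated vertices. Among these, the hash
$h(a_u)$ determines the value $a_u$, which in turn determines the position $j$. Hence
$g(h(a_u))=j$ defines a map on at most $B$ elements of $[M]$. Extend it arbitrarily to a
set $Z$ of size $B$. The clique \eqref{eq:clique} contains these $B$ vertices of $I$.
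\end{proof}

\subsection{Hardness of Monochromatic Clique and Vector Scheduling}

For the CSP of Lemma~\ref{lem:zk}, the graph $G$ has $N=n^{\Theta(1)}$ vertices. In the NO
case $\delta\le3/\sqrt q$, so for large $n$ the hypothesis of Lemma~\ref{lem:cliques} holds
whenever
\begin{equation}\label{eq:B}
B\le q^{1/(10c)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
Take $\beta=1-\epsilon/2$ in Theorem~\ref{thm:qs}, and output $G$ and $m$. In the YES case,
$G$ is $m$-colorable by Lemma~\ref{lem:color}. The number
$B=\lceil2^{(\log N)^{1-\epsilon}}\rceil$ satisfies \eqref{eq:B} for large $n$. So in the NO
case, Lemma~\ref{lem:cliques} gives a monochromatic clique of size $B$ in every assignment
of $m$ colors. The reduction does not need to compute the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
Take $\beta=1/2$ and $B=\lfloor C\ln n/\ln\ln n\rfloor$ for a large integer constant $C$.
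Then \eqref{eq:B} holds for large $n$, and $B^B2^{O(B)}=n^{C+o(1)}$. So the list of
Lemma~\ref{lem:cliques} has at most $d=n^{C+C_0}$ members, where the integer $C_0$ does not
depend on $C$. Create a job for each vertex of $G$ and a coordinate for each listed clique.
A job has a $1$ in the coordinates of the cliques that contain it and a $0$ elsewhere. Pad
with zero coordinates to dimension $d$, and use $m$ machines.

In the YES case, a proper $m$-coloring of $G$ is a schedule of makespan $1$. In the NO case,
every schedule has makespan at least
\[
B\ge\Big(\frac{C}{C+C_0}-o(1)\Big)\frac{\ln d}{\ln\ln d}.
\]
Choosing $C>C_0/\epsilon$ finishes the proof.
\end{proof}

\section{Vector Bin Covering}\label{sec:vbc}

\subsection{From Rainbow Coloring to Vector Bin Covering}

\begin{proof}[Proof of Theorem~\ref{thm:vbc} from Theorem~\ref{thm:rainbow}]
As in~\cite{San21}, map each vertex of $H$ to the indicator vector of the edges that contain
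it, so that $d=m$. A set of vertices covers a bin exactly when it meets every edge. A
$k$-rainbow coloring therefore gives $k$ covered bins, and two covered bins give a proper
$2$-coloring. So it is NP-hard to decide whether the optimum is at least $k$ or at most $1$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:rainbow}. Fix constants
$0<\epsilon\le1/100$ and $n$; later $n$ will be the number of labels. The notations
$O(\cdot)$, $\Omega(\cdot)$ and $o(\cdot)$ may depend on both.

\subsection{Removing the Bias of a Two-Coloring}

A \emph{restriction} is a string $\rho\in([k]\cup\{*\})^n$. For $y\in[k]^n$, the point
$y|\rho$ has $i$th coordinate $y_i$ if $\rho_i=*$, and $\rho_i$ otherwise. We write
$y^{i\to c}$ for $y$ with its $i$th coordinate replaced by $c$. A \emph{box} is a nonempty
set $A=A_1\times\dots\times A_n\subseteq[k]^n$. Given $g:[k]^n\to\{0,1\}$, a box $A$ and a
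distribution $\cD$ over restrictions, draw $y\in A$ uniformly and $\rho\sim\cD$
independently, and define
\[
p(A,\cD)=\E\big[g(y|\rho)\big],\qquad
z_{i,c}(A,\cD)=\E\big[\mathbf 1[\rho_i=*]\;g(y^{i\to c}|\rho)\big]
\quad(i\in[n],\ c\in[k]).
\]
The variation of $z_{i,c}$ with $c$ measures how strongly $g$ prefers some colors in
coordinate $i$. The next lemma bounds the sum of these variations independently of $n$
and $k$. Its proof combines the minimax theorem with a Margulis--Russo type derivative
formula.

\begin{lemma}\label{lem:minimax}
For every $g:[k]^n\to\{0,1\}$ there is a distribution $\cD$ with
$\Pr[\rho_i=*]=1-\epsilon$ for all $i$, such that the numbers
$z_{i,c}=z_{i,c}([k]^n,\cD)$ satisfy
\[
\sum_{i=1}^n\Big(\max_c z_{i,c}-\min_c z_{i,c}\Big)\le\frac1\epsilon .
\]
\end{lemma}

\begin{proof}
The left side is the maximum of
$\Psi=\sum_{i,c}(\alpha_i(c)-\alpha'_i(c))\,z_{i,c}$ over all distributions
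$\alpha_i,\alpha_i'$ on $[k]$. The allowed distributions $\cD$ form a polytope, and $\Psi$ is
bilinear in $\cD$ and $(\alpha,\alpha')$. By the minimax theorem, it is enough to find, for
each fixed $(\alpha,\alpha')$, an allowed $\cD$ with $\Psi\le1/\epsilon$.

Choose $s\in[0,1]$ uniformly. Then, independently for each $i$, let $\rho_i=*$ with
probability $1-\epsilon$, and otherwise draw $\rho_i$ from $s\alpha_i+(1-s)\alpha_i'$. Given
$s$, the point $x=y|\rho$ has independent coordinates, with
\[
\Pr[x_i=c\mid s]=\frac{1-\epsilon}k+\epsilon\big(s\alpha_i(c)+(1-s)\alpha'_i(c)\big).
\]
So the polynomial $F(s)=\E[g(x)\mid s]$ has derivative
\[
F'(s)=\epsilon\sum_{i,c}(\alpha_i(c)-\alpha'_i(c))\,\E[g(x^{i\to c})\mid s].
\]
Since $z_{i,c}=(1-\epsilon)\int_0^1\E[g(x^{i\to c})\mid s]\,ds$, integration gives
$\Psi=\frac{1-\epsilon}\epsilon(F(1)-F(0))\le1/\epsilon$.
\end{proof}

To make the reduction deterministic, we pass to boxes that are small enough for exhaustive
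search.

\begin{definition}[Cells]
A \emph{cell of width $w$} is a triple $(A,\cR,I)$, where $A$ is a box with $|A_i|=w$ for all
$i$, $\cR$ is a list of $w$ restrictions (identified with the uniform distribution on the
list), and $I\subseteq[n]$. Its \emph{ground set} is $W=\{y|\rho:y\in A,\ \rho\in\cR\}$. A
nonempty set $X\subseteq W$ \emph{covers} the cell if for all $i\in I$ and $c\in A_i$, some
$x\in X$ has $x_i=c$.

A function $g$ is \emph{balanced} on the cell if $p=p(A,\cR)$, $z_{i,c}=z_{i,c}(A,\cR)$ and
$\Gamma_i=\max_{c\in A_i}z_{i,c}-\min_{c\in A_i}z_{i,c}$ satisfy
\begin{equation}\label{eq:bal}
p\ge\tfrac12-\epsilon,\qquad
z_{i,c}\ge(1-3\epsilon)p\ \ \text{for all }i\in I,\ c\in A_i,\qquad
\sum_{i\in I}\Gamma_i^2\le2\epsilon^2 .
\end{equation}
\end{definition}

Note that $|W|\le w^{n+1}$, and that being balanced depends only on the values of $g$ on $W$.

Suppose that $k=wh$, and identify $[k]$ with $[w]\times\mathbb Z_h$. A \emph{shift}
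$\xi\in\mathbb Z_h^w$ partitions the colors into $h$ \emph{blocks} of size $w$:
\[
C_\ell=\{(r,\ell+\xi_r):r\in[w]\},\qquad\ell\in\mathbb Z_h .
\]

\begin{lemma}\label{lem:balance}
Let $k=wh$ with $w=\Theta(\log^2k)$. For every $f:[k]^n\to\{0,1\}$ there are
$\chi\in\{0,1\}$, a nonempty set $J\subseteq[n]$ with $|J|\le\epsilon^{-4}$, and a
distribution $\cD$ with the following property. Let $\xi$ be a uniform shift, and let $\cR$
consist of $w$ independent samples from $\cD$. With probability $1-o(1)$ as $k\to\infty$,
uniformly in $f$, the function $g=\mathbf 1[f=\chi]$ is balanced on all the cells
\[
(C_{\ell_1}\times\dots\times C_{\ell_n},\ \cR,\ [n]\setminus J),
\qquad\ell_1,\dots,\ell_n\in\mathbb Z_h .
\]
\end{lemma}

\begin{proof}
Take $\cD$ from Lemma~\ref{lem:minimax} applied to $f$. Replacing $f$ by $1-f$ replaces
$z_{i,c}$ by $1-\epsilon-z_{i,c}$, so the same $\cD$ works for $1-f$. Choose $\chi$ so that
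$g$ has $\bar p=p([k]^n,\cD)\ge1/2$. For this $g$, let $\bar z_{i,c}=z_{i,c}([k]^n,\cD)$ and
$\bar\Gamma_i=\max_c\bar z_{i,c}-\min_c\bar z_{i,c}$. Let
$J=\{i:\bar\Gamma_i>\epsilon^3\}$, or $J=\{1\}$ if this set is empty. Then
$|J|\le\epsilon^{-4}$. The average of $\bar z_{i,c}$ over $c$ is at least $\bar p-\epsilon$.
Therefore
\[
\bar z_{i,c}\ge\bar p-\epsilon-\epsilon^3\ge(1-2.1\epsilon)\bar p\quad(i\notin J),
\qquad
\sum_{i\notin J}\bar\Gamma_i^2\le\epsilon^3\cdot\frac1\epsilon=\epsilon^2 .
\]
These are the inequalities \eqref{eq:bal} with room to spare. So there is a constant
$\gamma=\gamma(n,\epsilon)>0$ such that $g$ is balanced on one of our cells whenever its
numbers $p$ and $z_{i,c}$ are all within $\gamma$ of $\bar p$ and $\bar z_{i,c}$.

Fix $\ell_1,\dots,\ell_n$ and one of these numbers. It is the average of a $[0,1]$-valued
function of $(y,\rho)$ over $\rho\in\cR$ and $(r_1,\dots,r_n)\in[w]^n$, where
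$y_i=(r_i,\ell_i+\xi_{r_i})$. For all but an $n^2/w$ fraction of the tuples the $r_i$ are
distinct, and then $y$ is uniform on $\prod_i(\{r_i\}\times\mathbb Z_h)$. So the expectation
of the average is within $n^2/w$ of the corresponding barred number. The average depends on
$2w$ independent variables, the entries of $\xi$ and of $\cR$, and changing one of them moves
it by at most $n/w$. By McDiarmid's inequality, it deviates from its mean by more than
$\gamma/2$ with probability $\exp(-\Omega(w))$. There are at most $h^n(nk+1)=k^{O(1)}$
numbers in total, so a union bound applies.
\end{proof}

\subsection{Covering a Cell with One Bit per Color}

\begin{lemma}\label{lem:cover}
Let $w$ be large enough in terms of $n$ and $\epsilon$. For every cell of width $w$, there is
a family of at most $2^{(1+32\epsilon)w}$ covering sets such that every balanced $g$ is
identically $1$ on some member of the family. The family can be computed in time
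$2^{O(w^{n+1})}(\log k)^{O(1)}$.
\end{lemma}

\begin{proof}
Let the cell be $(A,\cR,I)$. We define a random set $X\subseteq W$, whose distribution does
not depend on $g$, such that for every balanced $g$,
\begin{equation}\label{eq:goal}
\Pr[X\text{ covers the cell and }g\equiv1\text{ on }X]\ \ge\ \lambda:=2^{-w}e^{-22\epsilon w}.
\end{equation}
This is enough. By averaging, in any collection of balanced functions on $W$, a $\lambda$
fraction are identically $1$ on one common covering set. We find such a set by exhaustive
search, add it to the family, discard these functions, and repeat. There are at most $2^{|W|}$
functions, so none is left after $\lceil|W|/\lambda\rceil\le2^{(1+32\epsilon)w}$ rounds.

\smallskip\noindent\textbf{The process.} Let $s=\lceil(1+6\epsilon)w\rceil$ and
$w_1=\lceil\epsilon w/n\rceil$. We maintain a box $A^t$, starting from $A^0=A$. A coordinate
$i$ is \emph{active} if $i\in I$ and $|A^t_i|>w_1$. For $t=0,\dots,s-1$:
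\begin{enumerate}
\item Draw $y\in A^t$ and $\rho\in\cR$ uniformly, and add $y|\rho$ to $X$.
\item Independently for each active $i$ with $\rho_i=*$, delete $y_i$ from $A^t_i$ with
probability $1-\epsilon$. Call the resulting box $A^{t+1}$.
\end{enumerate}
A color deleted from coordinate $i$ appears in that coordinate of a point of $X$. The process
ends with a \emph{clean-up}: for every $i\in I$ and $c\in A_i^s$, draw fresh uniform $y\in A$
and $\rho\in\cR$, and add $y^{i\to c}|\rho$ to $X$.

Fix a balanced $g$, with $p,z_{i,c},\Gamma_i$ as in \eqref{eq:bal}. Then $p\ge0.4$, and
$z_{i,c}\ge0.4$ for $i\in I$, $c\in A_i$. Let $\PP$ be the law of the first $s$ steps. Let
$\mathcal E$ be the event that $g=1$ on all $s$ points and that no coordinate is active in
$A^s$. Given any outcome in $\mathcal E$, the clean-up makes at most $nw_1$ draws. The draw
for $(i,c)$ has $\rho_i=*$ and $g$-value $1$ with probability $z_{i,c}$. So the whole clean-up
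succeeds with probability at least $0.4^{nw_1}\ge e^{-\epsilon w}$, and it remains to prove
\begin{equation}\label{eq:PE}
\PP(\mathcal E)\ge2^{-w}e^{-21\epsilon w}.
\end{equation}
We do this by comparing $\PP$ with a law $\QQ$ under which $\mathcal E$ is likely.

\smallskip\noindent\textbf{Step 1. The law $\QQ$.} We track the at most $nw+1$ numbers
$p(A^t,\cR)$ and $z_{i,c}(A^t,\cR)$ for $i\in I$, $c\in A_i$. Let $\Delta_t$ be the largest
distance of a tracked number from its value at time $0$, and let $\tau$ be the first time at
which $\Delta_t>w^{-1/4}$. Let $z_i^{\min}=\min_{c\in A_i}z_{i,c}$. Under $\QQ$, each step
$t<\tau$ is changed in two ways:
\begin{itemize}
\item the pair $(y,\rho)$ is conditioned on $g(y|\rho)=1$;
\item the deletion probability is $r_{i,y_i}$ in place of $1-\epsilon$, where
$r_{i,c}=(1-\epsilon)z_i^{\min}/z_{i,c}$.
\end{itemize}
Steps $t\ge\tau$ are as under $\PP$. The second change cancels the bias caused by the first.
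Indeed, in a step $t<\tau$, a color $c\in A_i^t$ of an active coordinate is deleted with
probability
\begin{equation}\label{eq:del}
\frac{z_{i,c}(A^t,\cR)}{|A_i^t|\;p(A^t,\cR)}\cdot r_{i,c}
=\frac{b_i+O(\Delta_t)}{|A^t_i|},
\qquad\text{where }\ b_i=\frac{(1-\epsilon)z_i^{\min}}{p}\ge1-4\epsilon .
\end{equation}

\smallskip\noindent\textbf{Step 2. $\QQ(\mathcal E)=1-o(1)$.} Condition on the history up to a
time $t<\tau$. Let $\nu_i$ and $\nu_i'$ be the uniform distributions on $A_i^t$ and
$A_i^{t+1}$. All sides have size at least $w_1=\Omega(w)$, so $\|\nu_i'-\nu_i\|_1=O(1/w)$. If
all colors of $A^t_i$ were deleted with the same probability, we would have $\E\nu_i'=\nu_i$.
Hence \eqref{eq:del} gives $\|\E\nu'_i-\nu_i\|_1=O(\Delta_t/w)$.

Each tracked number is the expectation of a fixed $[0,1]$-valued function under
$\nu_1\times\dots\times\nu_n$. Expand its change multilinearly in the differences
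$\nu_i'-\nu_i$. The terms with two or more differences are $O(1/w^2)$. So the change is always
$O(1/w)$, and its conditional mean is $O(\Delta_t/w+1/w^2)$.

Stop each tracked number at time $\tau$, and subtract its initial value and these conditional
means. The result is a martingale with $O(w)$ steps of size $O(1/w)$. By Azuma's inequality
and a union bound, with probability $1-O(w^2)\exp(-\Omega(w^{1/3}))$ all these martingales
stay within $w^{-1/3}$ of $0$ at all times. In that case, for every $t\le\min(\tau,s)$,
\[
\Delta_t\le2w^{-1/3}+O(1/w)\sum_{t'<t}\Delta_{t'} .
\]
By induction, $\Delta_t\le2w^{-1/3}(1+O(1/w))^t=O(w^{-1/3})$, which is less than $w^{-1/4}$.
Thus with probability $1-o(1)$ the time $\tau$ is never reached, and then $g=1$ on all $s$
points.

Before time $\tau$, by \eqref{eq:del}, an active coordinate loses a color in each step with
conditional probability at least $1-5\epsilon$. We have $(1-5\epsilon)s\ge w$, while $w-w_1$
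deletions make a coordinate inactive. By Azuma's inequality again, the probability that
$\tau$ is not reached and some coordinate is active at the end is $\exp(-\Omega(w))$. Hence
$\QQ(\mathcal E)=1-o(1)$.

\smallskip\noindent\textbf{Step 3. The relative entropy.} We apply the chain rule. Steps
$t\ge\tau$ contribute nothing. In a step $t<\tau$, the conditioning contributes
\[
\ln\frac1{p(A^t,\cR)}\le\ln\frac1{1/2-\epsilon-w^{-1/4}}\le\ln2+2.5\epsilon .
\]
The relative entropy of a coin of bias $r$ with respect to a coin of bias $1-\epsilon$ is at
most their $\chi^2$-divergence, which is $(1-\epsilon-r)^2/(\epsilon(1-\epsilon))$. As
$z_{i,c}\ge0.4$, we have $0\le1-\epsilon-r_{i,c}\le2.5(1-\epsilon)\Gamma_i$. By
\eqref{eq:bal}, the coins of one step therefore contribute at most
$\sum_{i\in I}6.25\,\Gamma_i^2/\epsilon\le12.5\epsilon$. Altogether, for large $w$,
\[
\mathrm{KL}(\QQ\|\PP)\le s(\ln2+15\epsilon)\le(\ln2+20.5\epsilon)w .
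\]
The data processing inequality gives
$\mathrm{KL}(\QQ\|\PP)\ge\QQ(\mathcal E)\ln(1/\PP(\mathcal E))-\ln2$. Together with Step 2,
this proves \eqref{eq:PE}, and hence \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rainbow}}

The two previous subsections handle every coordinate of a Long Code outside a small set $J$.
To handle the coordinates in $J$, we split the colors among $T$ Long Codes and add a spare
one. For any given label, at most one of the $T$ codes fails, and the spare code supplies its
colors.

\smallskip\noindent\textbf{Parameters.} Let $T=\lceil1/\epsilon\rceil$. Take a Label Cover
instance from Theorem~\ref{thm:lc} with $\eta=\epsilon^8/(4T)$ and $\Sigma_L=[n]$. We may
assume that $|E|$ is large. Set
\[
N=|E|^{T+1},\qquad w=\lceil(\ln\ln N)^2\rceil,\qquad
h'=\Big\lceil\frac{\log_2N}{\epsilon Tw}\Big\rceil,\qquad h=Th',\qquad k=wh .
\]
Then $N\le2^{\epsilon k}$, $k=\Theta(\log N)$ and $w=\Theta(\log^2k)$. Using a fixed bijection
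between $\mathbb Z_h$ and $[T]\times[h']$, we write the blocks of a shift as $C_{j,\ell}$ with
$j\in[T]$ and $\ell\in[h']$.

\smallskip\noindent\textbf{Reduction.} The vertex set of $H$ is $L\times[k]^n$. A \emph{plan}
consists of
\begin{enumerate}
\item Label Cover edges $(v_0,u),\dots,(v_T,u)$ at a common vertex $u\in R$, with maps
$\pi_0,\dots,\pi_T$;
\item sets $J_0,\dots,J_T\subseteq[n]$ whose images $\pi_j(J_j)$ are pairwise disjoint;
\item a shift $\xi$, and lists $\cR_0,\dots,\cR_T$ of $w$ restrictions each.
\end{enumerate}
For $i\in[n]$, let $\iota(i)$ be the unique $j\in[T]$ with $\pi_0(i)\in\pi_j(J_j)$, and let
$\iota(i)=1$ if there is no such $j$. For each $\ell\in[h']$, the plan defines the cells
\[
\mathcal C_{j,\ell}=\big((C_{j,\ell})^n,\ \cR_j,\ [n]\setminus J_j\big)\quad(j\in[T]),
\qquad
\mathcal C_{0,\ell}=\Big(\prod_{i=1}^nC_{\iota(i),\ell},\ \cR_0,\ [n]\setminus J_0\Big).
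\]
For every plan, and every choice of a set $X_{j,\ell}$ from the family of
Lemma~\ref{lem:cover} for each cell $\mathcal C_{j,\ell}$, add to $H$ the edge
\[
\bigcup_{j=0}^T\ \bigcup_{\ell=1}^{h'}\ \{v_j\}\times X_{j,\ell}.
\]
There are at most $N\cdot2^{n(T+1)}h^w(k+1)^{nw(T+1)}=N\cdot2^{o(k)}$ plans. Each has
$(T+1)h'$ cells, of total width $(1+1/T)k\le(1+\epsilon)k$. So the number of edges is
\[
m\le2^{\epsilon k+o(k)}\cdot2^{(1+32\epsilon)(1+\epsilon)k}\le2^{(1+35\epsilon)k},
\]
and $k\ge(1-35\epsilon)\log_2m$. Each family is computed in time $2^{o(k)}$. The reduction
therefore runs in time $2^{O(k)}$, which is polynomial.

\smallskip\noindent\textbf{Completeness.} Let $\sigma$ satisfy all the Label Cover edges. Give
the vertex $(v,x)$ the color $x_{\sigma(v)}$. Fix an edge of $H$, its plan, and a block
$C_{j,\ell}$. If $\sigma(v_j)\notin J_j$, then all colors of the block appear on
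$\{v_j\}\times X_{j,\ell}$, because $X_{j,\ell}$ covers $\mathcal C_{j,\ell}$. Otherwise
\[
\pi_0(\sigma(v_0))=\sigma(u)=\pi_j(\sigma(v_j))\in\pi_j(J_j).
\]
Then $\iota(\sigma(v_0))=j$, and disjointness gives $\sigma(v_0)\notin J_0$. So all colors of
the block appear on $\{v_0\}\times X_{0,\ell}$. The blocks partition $[k]$, so $H$ is
$k$-rainbow colorable.

\smallskip\noindent\textbf{Soundness.} Suppose that no labeling satisfies more than an $\eta$
fraction of the Label Cover edges. Take any $f:L\times[k]^n\to\{0,1\}$. Apply
Lemma~\ref{lem:balance} to each function $f(v,\cdot)$ to obtain $\chi(v)$, $J(v)$ and $\cD(v)$.

We claim that some $u\in R$ has edges $(v_0,u),\dots,(v_T,u)$ such that all $\chi(v_j)$ are
equal and the sets $\pi_j(J(v_j))$ are pairwise disjoint. Suppose not. For each $u$ and each
$\chi\in\{0,1\}$, choose a maximal collection of edges $e=(v,u)$ with $\chi(v)=\chi$ whose sets
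$\pi_e(J(v))$ are pairwise disjoint. It has at most $T$ members. Let $S(u)$ be the union of
these sets over both collections. Then $|S(u)|\le2T\epsilon^{-4}$, and by maximality $S(u)$
meets $\pi_e(J(v))$ for every edge $e=(v,u)$. Label each $v$ uniformly from $J(v)$ and each $u$
uniformly from $S(u)$. Every edge is satisfied with probability at least
$\epsilon^8/(2T)>\eta$, a contradiction.

Fix edges as in the claim, let $\chi$ be the common value, and set $J_j=J(v_j)$. Choose $\xi$
uniformly and sample each $\cR_j$ from $\cD(v_j)$. By Lemma~\ref{lem:balance} and a union bound
over $j=0,\dots,T$, some outcome makes $\mathbf 1[f(v_j,\cdot)=\chi]$ balanced on
$\mathcal C_{j,\ell}$ for all $j$ and $\ell$. For this plan, Lemma~\ref{lem:cover} provides sets
$X_{j,\ell}$ on which $f(v_j,\cdot)$ is identically $\chi$. They form a monochromatic edge, so
$H$ is not $2$-colorable.

Since $\epsilon$ can be arbitrarily small, Theorem~\ref{thm:rainbow} follows. \qed

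\section{Conclusion}\label{sec:conc}

Three questions remain open.
\begin{enumerate}
\item Monochromatic Clique is easy for $B>\sqrt N$~\cite{San21}. Is it NP-hard for
$B=N^{\Omega(1)}$? By \eqref{eq:B}, this would follow from Theorem~\ref{thm:qs} with
$\beta=1$, a form of the Sliding Scale Conjecture.
\item Im et al.~\cite{IKKP19} also study Vector Scheduling with an $\ell_r$ norm over the
machines. Our cliques spread over many machines, so Theorem~\ref{thm:vs} does not carry over
directly. What is the threshold for fixed $r$?
\item Let $s\ge3$ be fixed. A random coloring of a $k$-rainbow colorable hypergraph is likely
to be $s$-rainbow once $k\ge(1+\epsilon)\ln m/\ln\frac s{s-1}$. Is this the computational
threshold, as it is for $s=2$?
\end{enumerate}

\appendix
\section{Matching Algorithms}\label{app}

The algorithms below use the known random partition approach~\cite{AAC98,FHKS02,IKKP19}. We
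include them to verify the leading constants.

\begin{theorem}
For every constant $\epsilon>0$ and all large enough $d$, deterministic polynomial time
algorithms achieve the ratio $(1+\epsilon)\frac{\ln d}{\ln\ln d}+O(1/\epsilon)$ for Vector
Scheduling and the ratio $(1+\epsilon)\log_2d$ for Vector Bin Covering.
\end{theorem}

We write $L_{i,k}$ for the load of part $i$ in coordinate $k$. Both algorithms use the method
of conditional expectations. We allow it to lose a factor $2$, so that polynomially many bits
of precision suffice.

\subsection{Vector Scheduling}

We may assume that there are more jobs than machines. Scale the jobs so that
$\max(\max_j\|v_j\|_\infty,\|\sum_jv_j\|_\infty/m)=1$. The optimum is then at least $1$.

A \emph{round} has parameters $\gamma\ge e$ and $\Lambda\ge1$. Suppose that the unscheduled
jobs have total at most $\eta m$ in every coordinate. If they are assigned uniformly at random,
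then $\E\gamma^{L_{i,k}}\le\prod_j(1+\gamma v_{j,k}/m)\le e^{\eta\gamma}$. So we can find an
assignment with $\sum_{i,k}\gamma^{L_{i,k}}\le2md\,e^{\eta\gamma}$. Keep it on the machines with
$\max_kL_{i,k}\le\Lambda$, and leave the other jobs unscheduled. For $x\ge\Lambda$ we have
$x\le\Lambda\gamma^{x-\Lambda}$. Hence the jobs left over have total at most $\eta'm$ in every
coordinate, where $\eta'=2d\,e^{\eta\gamma}\Lambda\gamma^{-\Lambda}$.

Run one round with $\eta=1$, $\gamma=\ln d/\ln\ln d$ and $\Lambda=(1+\epsilon)\gamma$. It gives
$\eta'=d^{-\epsilon+o(1)}\le d^{-\epsilon/2}$. Run a second round with $\eta=d^{-\epsilon/2}$,
$\gamma=d^{\epsilon/2}$ and $\Lambda=\lceil6/\epsilon\rceil$. It gives $\eta'\le1/d$. The
remaining jobs now satisfy $\sum_j\|v_j\|_\infty\le m$, so list scheduling with the scalar sizes
$\|v_j\|_\infty$ places them with makespan at most $2$. The three makespans add up to the
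claimed bound.

\subsection{Vector Bin Covering}

Let $L=\min_k\sum_jv_{j,k}$, which is an upper bound on the optimum. It suffices to cover
$s=\lceil L/((1+\epsilon)\log_2d)\rceil$ bins when $L\ge1$. The case $s=1$ is trivial, so let
$s\ge2$. Put $s'=s$ if $s\le20$, and $s'=\lceil1.1s\rceil$ otherwise. In the first case
$(1-1/s')^{s-1}\le1/2$, and in the second $(s-1)/s'\ge0.8>\ln2$. So there is a constant
$\zeta=\zeta(\epsilon)\in(0,1)$ such that, for all $s\ge2$,
\[
\Big(1-\frac{1-\zeta}{s'}\Big)^{s-1}\le2^{-(1+\epsilon/2)/(1+\epsilon)} .
\]
Assign the vectors to $s'$ bins uniformly at random. The function $x\mapsto x^v$ is concave for
$v\in[0,1]$, and $L>(s-1)(1+\epsilon)\log_2d$. Therefore
\[
\E\zeta^{L_{i,k}}\le\Big(1-\frac{1-\zeta}{s'}\Big)^{L}\le d^{-1-\epsilon/2}.
\]
For large $d$ we can thus find an assignment with $\sum_{i,k}\zeta^{L_{i,k}-1}\le s'/50$. Every
uncovered bin contributes at least $1$ to this sum. So at least $0.98s'>s-1$ bins are covered.

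\end{document}
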